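\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[The Ramanujan--Hardy--Littlewood series]{Convergence of the Ramanujan--Hardy--Littlewood series for almost all Epstein zeta functions and their character analogues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The transformation formula of Ramanujan, Hardy and Littlewood rests on two unproved hypotheses: that the non-trivial zeros of the zeta function are simple, and that a series over these zeros converges without bracketing. Both hypotheses are proved here for the Epstein zeta functions of positive definite binary quadratic forms, and for their character analogues, outside a set of forms of Hausdorff dimension at most one. They follow from the bound $|Z'(\rho)|\gg\exp(-|\Im\rho|^{4/5})$, which holds at every non-trivial zero, on or off the critical line. It is also shown that for almost all integral forms with discriminant between $-D$ and $0$, every zero up to height $D^{1/20}$ is simple.
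\end{abstract}
\maketitle

\section{Introduction}
In their memoir of 1916, Hardy and Littlewood \cite[Section 2.5]{hl} completed a modular transformation that had been suggested by Ramanujan. In the symmetric form given to it by Dixit \cite{dixit}, it reads as follows.

\begin{theorem}\label{rhl}
Suppose that the non-trivial zeros $\rho$ of $\zeta(s)$ are simple, and that the series over $\rho$ below converges for all $\alpha>0$. Then
\begin{equation}\label{mr}
\sqrt{\alpha}\sum_{n=1}^{\infty}\frac{\mu(n)}{n}e^{-\pi\alpha^2/n^2}-\frac{1}{4\sqrt{\pi\alpha}}\sum_{\rho}\frac{\Gamma\left(\frac{1-\rho}{2}\right)}{\zeta'(\rho)}\pi^{\rho/2}\alpha^{\rho}
\end{equation}
is unchanged when $\alpha$ is replaced by $\beta=1/\alpha$.
\end{theorem}

The first series in \eqref{mr} can also be written as $\sum_{n\geq1}(-\pi\alpha^2)^n/(n!\,\zeta(2n+1))$. In the second, the Gamma factor decays exponentially, so a very weak lower bound for $|\zeta'(\rho)|$ would give convergence. However, that bound is needed at \emph{every} zero. Results on a proportion of the zeros, such as the recent theorem that more than two thirds of them are simple \cite{af}, do not help. Without further assumptions, the series is known to converge only after zeros with very close ordinates are bracketed together \cite[Section 9.8]{titch}. It converges absolutely under the weak Mertens hypothesis, which implies the Riemann hypothesis; see Chirre and Gonek \cite{cg}.

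Dixit \cite{dixit} found the analogues of Theorem \ref{rhl} for Dirichlet $L$-functions and raised the question of convergence in his second open problem. Analogues have since been obtained for Hecke forms \cite{drz}, Dedekind zeta functions \cite{dgv}, the Selberg class \cite{gv} and the Chandrasekharan--Narasimhan class \cite{gm}. To our knowledge, the brackets have not been removed unconditionally for any of the zeta functions treated in these papers.

In this article we remove them, and prove that all the zeros are simple, for almost every member of a classical family. It is the family behind Guinand's formula, whose character analogue is the following result of Dixit \cite[Theorem 1.5]{dixit}.

\begin{theorem}\label{guin}
Let $\chi$ be a primitive character modulo $q>1$, let $\chi(-1)=(-1)^b$ with $b\in\{0,1\}$, and let $|\Re\nu|<1$. Put
\[
F(\nu,\alpha,\chi)=\alpha^{b+\frac12}\sum_{m,l\geq1}\chi(m)\ov\chi(l)(ml)^b\Big(\frac lm\Big)^{\nu/2}K_{\nu/2}\Big(\frac{2\pi ml\alpha}{q}\Big).
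\]
If $\alpha,\beta>0$ and $\alpha\beta=1$, then $F(\nu,\alpha,\chi)=F(\nu,\beta,\chi)=F(-\nu,\alpha,\ov\chi)$.
\end{theorem}

From now on $\chi$ is a primitive character modulo $q\geq1$, with Gauss sum $G(\chi)$. When $q=1$, we take $\chi(n)=1$ for all $n\in\ZZ$. We write $s=\sigma+it$ and $e(u)=e^{2\pi iu}$. For $\tau=x+iy$ in the upper half-plane $\HH$ and $\sigma>1$, define
\begin{equation}\label{zdef}
Z(s,\tau,\chi)=\sum_{(m,n)\neq(0,0)}\frac{\chi(mn)\,y^s}{|m\tau+n|^{2s}},\qquad
\Lambda(s,\tau,\chi)=\frac{(q/\pi)^s\,\Gamma(s)}{G(\chi)}Z(s,\tau,\chi).
\end{equation}
For $q=1$, these are the Epstein zeta functions of all positive definite binary quadratic forms, up to scaling. The function $\Lambda$ is entire in $s$, apart from simple poles at $0$ and $1$ when $q=1$. Its zeros $\rho$ are called the non-trivial zeros of $Z$, and we put $\gamma=\Im\rho$. A prime denotes differentiation in $s$. By \eqref{four} below, for even $\chi$ and $q>1$,
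\[
\Lambda\Big(\frac{1+\nu}{2},i\alpha,\chi\Big)=\frac{8}{\sqrt q}F(\nu,\alpha,\chi).
\]
For odd $\chi$, one recovers $F$ from $\partial\Lambda/\partial x$ on the imaginary axis. Our main result is as follows.

\begin{theorem}\label{main}
There is a set $\mathcal E\subset\HH$ of Hausdorff dimension at most $1$ with the following property. Let $\tau\in\HH\setminus\mathcal E$, and let $\chi$ be any primitive character. Then all non-trivial zeros of $Z(s,\tau,\chi)$ are simple, and none is an integer. Moreover, there is $c=c(\tau,\chi)>0$ such that
\begin{equation}\label{mainb}
|Z'(\rho,\tau,\chi)|\geq c\exp\big(-|\gamma|^{4/5}\big)\qquad\text{and}\qquad|\rho-\rho^*|\geq c\exp\big(-|\gamma|^{4/5}\big)
\end{equation}
for every non-trivial zero $\rho$ and every non-trivial zero $\rho^*\neq\rho$.
\end{theorem}

This gives the Ramanujan--Hardy--Littlewood formula with neither hypotheses nor brackets.

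\begin{theorem}\label{ident}
Let $\tau\in\HH\setminus\mathcal E$. For every $\alpha>0$, both series in
\[
\mathcal F(\alpha,\chi)=\frac{G(\chi)}{\sqrt\alpha}\left(\sum_{n=1}^{\infty}\frac{(-\pi\alpha/q)^n}{(n-1)!\,Z(n,\tau,\chi)}+\frac12\sum_{\rho}\frac{\Gamma(1-\rho)}{Z'(\rho,\tau,\chi)}\Big(\frac{\pi\alpha}{q}\Big)^{\rho}\right)
\]
converge absolutely. Here $\rho$ runs over the non-trivial zeros of $Z(s,\tau,\chi)$, and the term $n=1$ is zero if $q=1$. If $\alpha\beta=1$, then
\[
\mathcal F(\alpha,\chi)=\mathcal F(\beta,\ov\chi).
\]
\end{theorem}

Integral forms make up a countable set, so Theorem \ref{main} says nothing about them. Its proof does, because it controls the exceptional set at each height.

\begin{theorem}\label{arith}
Consider the reduced positive definite integral forms $am^2+bmn+cn^2$ with $4ac-b^2\leq D$. For a proportion $1-o(1)$ of them, as $D\to\infty$, every non-trivial zero of the Epstein zeta function with $|\gamma|\leq D^{1/20}$ is simple.
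\end{theorem}

The closest earlier result known to us is due to Stark \cite{stark}. He proved that for $q=1$ and large $y$, the zeros with $-1<\sigma<2$ and $|t|\leq 2y$ are simple. For a given form this covers finitely many zeros. Computations show that zeros do collide as the form varies \cite{bst,mcp}, so an exceptional set is to be expected. For odd $\chi$, the function $Z$ vanishes identically on the imaginary axis, so the dimension in Theorem \ref{main} cannot be lowered. We do not settle the convergence problem for $\zeta(s)$, for $L(s,\chi)$, or for any specified form.

The idea of the proof is to treat $\tau$ and $\ov\tau$ as independent variables $z$ and $w$. The eigenvalue equation for $Z$ then has the lines $z=\mathrm{const}$ and $w=\mathrm{const}$ as its characteristics. A non-zero solution can vanish to second order along a curve only if the curve is characteristic; this is the uniqueness part of the Cauchy--Kovalevskaya theorem. We prove a quantitative form of this principle in which the exponent loses only a factor $\log|\gamma|$. Along a characteristic, the Taylor coefficients of $Z$ are zeta functions with Hecke's angular characters, and these cannot all be small. The continuation of eigenfunctions to a complex neighborhood in order to study their zeros is familiar from the work of Donnelly and Fefferman \cite{df}. Averaging an approximate functional equation over twists is a standard route to non-vanishing, used for instance by Rohrlich \cite{rohr}.

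The plan of the paper is the following. Section 2 collects the properties of $Z$ as a function of $z$ and $w$, and Section 3 bounds it from below on the characteristics. In Section 4 we show that multiple zeros occur only on a thin set of forms. Theorems \ref{main} and \ref{arith} are proved in Section 5, and Theorem \ref{ident} in Section 6. Section 7 lists some open problems.

\section{The Epstein zeta function of a complex form}
Poisson summation over $n$ in \eqref{zdef} gives the Chowla--Selberg expansion (see \cite{sc} for $q=1$)
\begin{equation}\label{four}
\Lambda=c_0(s,y)+4\sqrt{\frac yq}\sum_{m\geq1}\sum_{l\neq0}\chi(m)\ov\chi(l)\Big(\frac{|l|}{m}\Big)^{s-\frac12}K_{s-\frac12}\Big(\frac{2\pi m|l|y}{q}\Big)e\Big(\frac{mlx}{q}\Big).
\end{equation}
Here $c_0=0$ if $q>1$. If $q=1$, then $c_0=2\zeta^*(2s)y^s+2\zeta^*(2s-1)y^{1-s}$, where $\zeta^*(s)=\pi^{-s/2}\Gamma(s/2)\zeta(s)$.

For $\Im z>0>\Im w$, put $x=(z+w)/2$ and $y=(z-w)/(2i)$. Then $\Re y>|\Im x|$. Since $|K_\nu(u)|\leq K_{\Re\nu}(\Re u)$, the series \eqref{four} converges locally uniformly. We denote the resulting continuations by $\Lambda(s;z,w)$ and $Z(s;z,w)$, and display $\chi$ only when necessary. The original functions correspond to $(z,w)=(\tau,\ov\tau)$. The function $\Lambda$ is holomorphic in all three variables, except for the poles at $s=0,1$ when $q=1$. The residues there do not depend on $z$ or $w$.

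A function that is holomorphic near $(\tau,\ov\tau)$ and vanishes for $w=\ov z$ is identically zero. Hence the following identities, which are clear from \eqref{zdef} and \eqref{four} when $w=\ov z$, hold in general:
\begin{gather}
\Lambda(s;z,w;\chi)=\Lambda(1-s;z,w;\ov\chi),\label{fe}\\
\ov{Z(s;z,w;\chi)}=Z(\ov s;\ov w,\ov z;\ov\chi),\label{conj}\\
(z-w)^2\,\partial_z\partial_wZ=s(1-s)Z.\label{pde}
\end{gather}
The last one is the equation $y^2(\partial_x^2+\partial_y^2)Z=s(s-1)Z$, and it holds for $\Lambda$ as well. In the same way, when $\sigma>1$ and $w$ is near $\ov z$, we have $Z=\sum\chi(mn)Q(m,n)^{-s}$, where
\begin{equation}\label{qdef}
Q(m,n)=\frac{(mz+n)(mw+n)}{y}=\frac{|mz+n|^2}{\Im z}\big(1+O(|w-\ov z|)\big).
\end{equation}
The error term is uniform in $(m,n)$ and locally uniform in $z$.

Consider the minimum of $|m\tau+n|$ over the non-zero $(m,n)$ with $\chi(mn)\neq0$. Let $\mathcal G$ be the set of $\tau$ for which it is attained by more than one pair $\pm(m,n)$. This is a closed subset of a countable union of lines and circles. Fix $\tau_0\notin\mathcal G$, and let $\pm(m_0,n_0)$ be its minimal pair. Clearly $\gcd(m_0,n_0)=1$. Write $Q_0=Q(m_0,n_0)$, and put
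\[
\Omega=\{\tau:|\tau-\tau_0|\leq\eta\},\qquad\Omega^*=\{(z,w):|z-\tau_0|\leq4\eta,\ |w-\ov\tau_0|\leq4\eta\}.
\]
We take $\eta>0$ so small that on $\Omega^*$ we have $|\arg Q(m,n)|\leq1$ and $|Q(m,n)|\asymp m^2+n^2$, and also $|Q(m,n)|\geq(1+\eta)|Q_0|$ for all the other non-zero pairs with $\chi(mn)\neq0$. Countably many such discs $\Omega$ cover $\HH\setminus\mathcal G$.

\emph{In what follows $\chi$ and $\Omega$ are fixed. The letters $c$ and $C$ denote positive constants which may change from line to line. They, and all implied constants, may depend on $\chi$ and $\Omega$. The number $T$ is sufficiently large.}

By the choice of $\eta$, there is a constant $A\geq3$ such that, on $\Omega^*$,
\begin{equation}\label{right}
\big|Q_0^{\,s}Z(s;z,w)-2\chi(m_0n_0)\big|\leq1
\end{equation}
whenever $\sigma\geq A$ and $|t\arg Q(m,n)|\leq1$ for all $(m,n)$. The same holds for $\ov\chi$. By \eqref{fe}, the non-trivial zeros for $\tau\in\Omega$ therefore lie in $1-A<\sigma<A$. Finally, we write
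\[
B_\tau(r)=\{(z,w):|z-\tau|\leq r,\ |w-\ov\tau|\leq r\}.
\]

\begin{lemma}\label{growth}
\textup{(i)} If $(z,w)\in\Omega^*$ and $|s-iT|\leq100A$, then
\[
|Z(s;z,w)|\leq T^C\exp(CT|w-\ov z|).
\]
\textup{(ii)} There is a positive integer $J\ll\log T$ with the following property. If $\tau\in\Omega$, $(z,w)\in B_\tau(T^{-2})$ and $|s-iT|\leq2A$, then
\[
\max_{0\leq j\leq J}\frac{|\partial_s^jZ(s;z,w)|}{j!}\geq T^{-C}.
\]
\end{lemma}
\begin{proof}
On the line $\sigma=101A$, \eqref{qdef} gives $Z\ll\exp(C|t||w-\ov z|)$. By \eqref{fe} and Stirling's formula, the same bound holds on $\sigma=1-101A$ with an extra factor $(1+|t|)^C$. Between these lines $Z$ grows at most exponentially, by \eqref{four}. The maximum principle, applied to $(s-1)Z(s;z,w)e^{(s-iT)^2}$, gives (i).

For (ii), expand $Z$ in a Taylor series about $s$ and evaluate it at $A+iT$. This point is at distance at most $3A$ from $s$, and $|Z|\gg1$ there by \eqref{right}. By (i) and Cauchy's inequality on a circle of radius $6A$, the terms with $j>J$ contribute $O(T^C2^{-J})$. If $J$ is a large multiple of $\log T$, one of the coefficients with $j\leq J$ must therefore be $\gg J^{-1}(3A)^{-J}$.
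\end{proof}

\section{Non-vanishing on the characteristics}
We begin with a qualitative statement, which will be used for zeros of bounded height.

\begin{lemma}\label{qual}
Let $2s\notin\ZZ$ and $\Im z_0>0>\Im w_0$. Then neither of the functions $z\mapsto\Lambda(s;z,w_0)$ and $w\mapsto\Lambda(s;z_0,w)$ vanishes identically.
\end{lemma}
\begin{proof}
By \eqref{conj}, it suffices to treat the first function. Put $z=w_0+2iy$ with $y\to+\infty$, so that $x=w_0+iy$. The terms of \eqref{four} with $l>0$ have an exponentially small sum. For the others we use
\[
e^uK_{s-\frac12}(u)\sim\sqrt{\frac{\pi}{2u}}\sum_{j\geq0}\frac{a_j}{u^j},\qquad a_j=\frac{1}{8^jj!}\prod_{k=1}^{j}\big((2s-1)^2-(2k-1)^2\big)\neq0.
\]
This gives the asymptotic expansion
\[
\Lambda(s;w_0+2iy,w_0)\sim c_0(s,y)+2\sum_{j\geq0}a_j\Big(\frac{q}{2\pi y}\Big)^{j}\sum_{n\geq1}\frac{b_n}{n^{j}},
\]
where the $b_n$ decay exponentially and $b_1=\chi(-1)e(-w_0/q)\neq0$. The exponents $s$ and $1-s$ in $c_0$ are not integers. So if the left side vanished identically, we would have $\sum b_nn^{-j}=0$ for every $j$. Letting $j\to\infty$ gives $b_1=0$, a contradiction.
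\end{proof}

The quantitative statement is as follows.

\begin{lemma}\label{quant}
Let $\tau\in\Omega$, $\frac12\leq\sigma\leq A$, $\big||t|-T\big|\leq1$ and $0<r\leq T^{-2}$. Put $K=T^{7/9}$. Then
\[
\max_{|z-\tau|\leq r}|Z(s;z,\ov\tau)|\geq r^{3K}\qquad\text{and}\qquad\max_{|w-\ov\tau|\leq r}|Z(s;\tau,w)|\geq r^{3K}.
\]
\end{lemma}
\begin{proof}
By \eqref{conj}, we need only prove the first inequality. In this proof $Q$ and $Q_0$ denote the values of \eqref{qdef} at $(\tau,\ov\tau)$. We write $v=m\tau+n$ and $v_0=m_0\tau+n_0$.

Put $\xi=(z-\tau)/(z-\ov\tau)$. A direct calculation shows that the value of \eqref{qdef} at $(z,\ov\tau)$ is $Q\cdot(1-\xi\ov v/v)$. By the binomial theorem,
\begin{equation}\label{tay}
Z(s;z,\ov\tau)=\sum_{k\geq0}\frac{\Gamma(s+k)}{k!\,\Gamma(s)}Z_k(s,\chi)\xi^k,\qquad Z_k(s,\chi)=\sum_{(m,n)\neq(0,0)}\frac{\chi(mn)}{Q^{s}}\Big(\frac{\ov v}{v}\Big)^k.
\end{equation}
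This holds first for $\sigma>1$, and then in general by continuation. For $k\geq1$, the function $Z_k$ is entire and grows at most exponentially in vertical strips. Comparing coefficients in \eqref{fe}, we obtain
\begin{equation}\label{fek}
Z_k(s,\chi)=\frac{G(\chi)}{G(\ov\chi)}\Big(\frac q\pi\Big)^{1-2s}\frac{\Gamma(1-s+k)}{\Gamma(s+k)}Z_k(1-s,\ov\chi).
\end{equation}
We shall show that
\begin{equation}\label{claim}
\max_{K\leq k\leq2K}|Z_k(s,\chi)|\gg T^{-1/100}.
\end{equation}
This suffices. Indeed, $|\Gamma(s+k)/\Gamma(s)|\geq|t|^k\geq k!$ for $k\leq2K$. So Cauchy's inequality on the circle $|\xi|=cr$ shows that the maximum in the lemma is $\gg(cr)^{2K}T^{-1/100}$, and hence at least $r^{3K}$.

Let $X=K^{1.99}$, and let $V(\lambda)=\frac{1}{2\pi i}\int_{(2)}\lambda^{-u}e^{u^2}\,du/u$. The function $V$ is bounded, and it decays faster than any power of $\lambda$ as $\lambda\to\infty$. Moving the line of integration gives
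\begin{equation}\label{afe}
S_k:=\sum_{(m,n)\neq(0,0)}\frac{\chi(mn)}{Q^s}\Big(\frac{\ov v}{v}\Big)^kV\Big(\frac QX\Big)=Z_k(s,\chi)+I_k,
\end{equation}
where
\[
I_k=\frac{1}{2\pi i}\int_{\Re(s+u)=-1/100}Z_k(s+u,\chi)X^ue^{u^2}\frac{du}{u}.
\]
Fix a smooth function $\phi$ supported in $[1,2]$ with $\int\phi=1$. For a sequence $(y_k)$, put
\[
\langle y_k\rangle=\frac1K\sum_k\phi\Big(\frac kK\Big)\Big(\frac{v_0}{\ov v_0}\Big)^ky_k.
\]

We first evaluate $\langle S_k\rangle$. The terms with $Q>K^{1.995}$ are negligible. Suppose that $Q\leq K^{1.995}$ and that $v$ is not an integer multiple of $v_0$. Then $|\Im(v\ov v_0)|\geq\Im\tau$, so $\vartheta=\arg(v/v_0)$ satisfies
\[
|\sin\vartheta|\geq(QQ_0)^{-1/2}\gg K^{-0.9975}.
\]
By Poisson summation, $\sum_k\phi(k/K)e^{-2ik\vartheta}$ is then smaller than any negative power of $T$. Only the multiples of $v_0$ remain, and so
\[
\langle S_k\rangle=\frac{2\chi(m_0n_0)}{Q_0^{\,s}}\sum_{d\geq1}\frac{\chi^2(d)}{d^{2s}}V\Big(\frac{d^2Q_0}{X}\Big)+O(T^{-1}).
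\]
Insert the integral for $V$ and move to the line $\Re(s+u)=\frac14$. A possible pole at $s+u=\frac12$ contributes a negligible amount, because of the factor $e^{u^2}$. By the convexity bound, the sum over $d$ equals $L(2s,\chi^2)+O(T^{1/3}X^{-1/4})$. The error here is $O(T^{-1/20})$. Since $\Re(2s)\geq1$ and $|t|$ is large, the classical bound $1/L(2s,\chi^2)\ll(\log T)^C$ applies. Hence
\begin{equation}\label{sk}
|\langle S_k\rangle|\gg T^{-1/100}.
\end{equation}

Next we estimate $\langle I_k\rangle$. Write $s+u=s'=-\frac1{100}+it'$, apply \eqref{fek}, and expand $Z_k(1-s',\ov\chi)$ in its absolutely convergent series. The range $|\Im u|>\log T$ is negligible. In the remaining range, put $f(k)=\log\Gamma(1-s'+k)-\log\Gamma(s'+k)$. For real $k\in[K,2K]$, Stirling's formula gives
\[
|e^{f(k)}|\asymp T^{1.02},\qquad\Re f'(k)\ll\frac1T,\qquad f''(k)=\frac{2it'}{k^2+t'^2}+O\Big(\frac1{T^2}\Big).
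\]
Thus $|\Im f''|\asymp1/T$. By van der Corput's second derivative test \cite[Theorem 5.9]{titch} and partial summation,
\[
\sum_k\phi\Big(\frac kK\Big)e^{f(k)+ik\theta}\ll T^{1.02}\big(KT^{-1/2}+T^{1/2}\big)\ll T^{1.52},
\]
uniformly for real $\theta$. As $|X^u|\leq X^{-1/2}$, we find that
\[
\langle I_k\rangle\ll T^{1.52}K^{-1.995}\ll T^{-1/40}.
\]
Together with \eqref{afe} and \eqref{sk}, this proves \eqref{claim}.
\end{proof}

\section{Multiple zeros}
We now write \eqref{pde} in coordinates that follow a moving point $s=g(z,w)$.

\begin{lemma}\label{rec}
Let $g(z,w)$ be holomorphic and avoid the poles of $Z$. Write
\[
Z(g(z,w)+u;z,w)=\sum_{j\geq0}h_j(z,w)u^j,\qquad p=g_zg_w,
\]
and put $h_{-1}=h_{-2}=0$. Then for $j\geq0$,
\begin{align}\label{recur}
(j+1)(j+2)\,p\,h_{j+2}&=(j+1)\big(g_z\partial_w+g_w\partial_z+g_{zw}\big)h_{j+1}-\partial_z\partial_wh_j\nonumber\\
&\quad+\frac{g(1-g)h_j+(1-2g)h_{j-1}-h_{j-2}}{(z-w)^2}.
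\end{align}
The same holds with $\Lambda$ in place of $Z$.
\end{lemma}
\begin{proof}
Let $H(u;z,w)=\sum h_ju^j$, so that $Z(s;z,w)=H(s-g;z,w)$. Then \eqref{pde} becomes
\[
H_{zw}-g_zH_{uw}-g_wH_{uz}-g_{zw}H_u+pH_{uu}=\frac{(g+u)(1-g-u)}{(z-w)^2}H.
\]
Now compare the coefficients of $u^j$.
\end{proof}

\begin{lemma}\label{simple}
The set of $\tau\in\Omega$ for which $\Lambda(s,\tau,\chi)$ has a multiple zero, or a zero at an integer, has Hausdorff dimension at most $1$.
\end{lemma}
\begin{proof}
The zero set of a non-zero real-analytic function on a disc has dimension at most $1$. For fixed $s$, the function $\tau\mapsto\Lambda(s,\tau,\chi)$ is not identically zero, as the coefficient of $e(x/q)$ in \eqref{four} shows. This disposes of the integers.

Suppose that $\Lambda(\rho;\tau,\ov\tau)=0$ with $\tau\in\Omega$. By \eqref{right}, $\Lambda(s;\tau,\ov\tau)$ is not identically zero in $s$. Hence, near $(\rho;\tau,\ov\tau)$, the function $\Lambda$ is a unit times a Weierstrass polynomial in $s$. Let $\Delta(z,w)$ be the discriminant of this polynomial.

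Assume that $\Delta\equiv0$. Choose a small polydisc on which the number of distinct roots is maximal. There the distinct roots are holomorphic and have constant multiplicities, and one of them, say $g$, has multiplicity $m\geq2$. So $h_0=\dots=h_{m-1}=0$ and $h_m\neq0$. Equation \eqref{recur} with $j=m-2$ gives $p\equiv0$. Thus $g$ depends on at most one of the variables $z$ and $w$. By the first paragraph, $g$ is not constant. It therefore takes a value $s$ with $2s\notin\ZZ$, and $\Lambda(s;z,w)$ vanishes along a characteristic. This contradicts Lemma \ref{qual}.

Hence $\Delta\not\equiv0$, and $\Delta(z,\ov z)$ is a non-zero real-analytic function. Countably many of the neighborhoods just considered cover all the points $(\rho;\tau,\ov\tau)$, and the lemma follows.
\end{proof}

\section{A lower bound for the derivative at a zero}
The next theorem is the main step. It shows that a zero near height $T$ can be nearly multiple only if $\tau$ lies very close to an algebraic curve of degree $O(T^2)$.

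\begin{theorem}\label{key}
For every large $T$ there is a non-zero polynomial $R_T(z,w)$ of degree $O(T^2)$ with the following property. Let $\tau\in\Omega$ and $\exp(-\log^2T)\leq r\leq T^{-2}$, and suppose that $R_T$ has no zero in $B_\tau(r)$. Then every zero $\rho$ of $Z(s,\tau,\chi)$ with $\Re\rho\geq\frac12$ and $|\gamma-T|\leq1$ satisfies
\[
|Z'(\rho,\tau,\chi)|\geq\eps:=\exp\big(-T^{0.79}\big).
\]
\end{theorem}
\begin{proof}
By Lemma \ref{growth}(i), $|Z|\leq e^{CT}$ on $\{|s-iT|\leq100A\}\times\Omega^*$. Hence a Taylor polynomial of total degree at most $N=O(T)$ approximates $Z$ to within $\frac12e^{-T}$ on the concentric polydisc of half the radii. Add to it $\eta_1(s-iT)^{N+1}+\eta_2$, where $\eta_1\neq0$ and $\eta_2$ are very small, and call the result $P(s;z,w)$. By Cauchy's inequality, for all $j\geq0$,
\begin{equation}\label{approx}
\frac{|\partial_s^j(P-Z)|}{j!}\leq e^{-T}\qquad\big(|s-iT|\leq2A,\ |z-\tau_0|\leq2\eta,\ |w-\ov\tau_0|\leq2\eta\big).
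\end{equation}
Put $s_1=iT+3A$ and $s_2=iT+4A$, and define
\[
R_T(z,w)=P(s_1;z,w)\,P(s_2;z,w)\,\operatorname{Disc}_sP(s;z,w).
\]
Its degree is $O(T^2)$. All but finitely many values of $\eta_2$ give $R_T(\tau_0,\ov\tau_0)\neq0$, and we fix such a value.

Let $\tau$, $r$ and $\rho$ be as in the theorem, write $B(\cdot)$ for $B_\tau(\cdot)$, and suppose that $|Z'(\rho,\tau,\chi)|<\eps$. Let $J$ be as in Lemma \ref{growth}(ii). We shall often use the fact that, by Lemma \ref{growth}(i), the functions $Z$, $Z'$ and $Z''$ are at most $T^C$ in modulus for $(z,w)\in B(r)$ and $|s-iT|\leq2A$.

\emph{Step 1: a root of $P$ close to $\rho$.} Let $d$ be the distance from $\rho$ to the nearest root of $P(s;\tau,\ov\tau)$. By \eqref{approx}, this polynomial has modulus at most $e^{-T}$ at $\rho$. If $d>0$, then factoring it shows that its $j$th Taylor coefficient at $\rho$ has modulus at most $e^{-T}((N+1)/d)^j$. By Lemma \ref{growth}(ii) and \eqref{approx}, one of the coefficients with $1\leq j\leq J$ has modulus at least $T^{-C}$. Therefore
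\[
d\leq(N+1)e^{-T/(2J)}\leq\eps^2.
\]

The leading coefficient of $P$ in $s$ is constant, and its discriminant has no zero in $B(r)$. So the nearest root extends to a holomorphic function $g(z,w)$ on $B(r)$ with
\[
P(g;z,w)=0,\qquad P'(g;z,w)\neq0,\qquad|g(\tau,\ov\tau)-\rho|\leq\eps^2.
\]
Moreover, $g$ omits the values $s_1$ and $s_2$. Apply Schottky's theorem to $(g-s_1)/(s_2-s_1)$ on each complex line through $(\tau,\ov\tau)$. It gives $|g-iT|\leq C$ on $B(r/2)$. By Schwarz's lemma, there is $\delta=cr$ with $16\delta<r$ such that $|g-\rho|\leq1$ on $B(16\delta)$. In particular $|g-iT|\leq2A$ there. On $B(8\delta)$, the derivatives of $g$ of order $k=1,2,3$ are $O(r^{-k})$.

\emph{Step 2: the root stays nearly multiple.} The function $\log(T^C/|P'(g;z,w)|)$ is non-negative and pluriharmonic on $B(16\delta)$. At the center, $|P'(g;\tau,\ov\tau)|\leq\eps+T^C\eps^2+e^{-T}\leq2\eps$. Harnack's inequality on complex lines through the center gives $|P'(g;z,w)|\leq T^C\eps^{1/3}$ on $B(8\delta)$. Define $h_j$ and $p$ from $Z$ and $g$ as in Lemma \ref{rec}. Then, by \eqref{approx},
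\begin{equation}\label{h01}
|h_0|\leq e^{-T}\quad\text{and}\quad|h_1|\leq\eps^{1/4}\qquad\text{on }B(8\delta).
\end{equation}

\emph{Step 3: the product $p=g_zg_w$ is small.} Put $f_j=p^{2j}h_j$ for $j\geq0$, and $f_{-1}=f_{-2}=0$. Multiply \eqref{recur} by $p^{2j+3}$. The left side becomes $(j+1)(j+2)f_{j+2}$. On the right we use, once or twice, the identity
\[
p^{k+1}\partial h=p\,\partial(p^kh)-k(\partial p)\,p^kh,
\]
in which $\partial$ is $\partial_z$ or $\partial_w$. This expresses $f_{j+2}$ as a linear combination of $f_{j-2},\dots,f_{j+1}$ and their derivatives of order at most $2$, with no division by $p$. For $j\leq J$, the coefficients are at most $r^{-C}$ in modulus on $B(8\delta)$.

Start from \eqref{h01}, and apply Cauchy's inequality, reducing the radius by $4\delta/J$ at each step. Each step costs a factor of at most $r^{-C}$. Since $r^{-CJ}\leq\exp(C\log^3T)$, we obtain
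\[
|f_j|\leq r^{-Cj}\eps^{1/4}\leq\eps^{1/5}\qquad\text{on }B(4\delta),\quad0\leq j\leq J.
\]
At each point of $B(4\delta)$, Lemma \ref{growth}(ii) supplies an index $j\leq J$ with $|h_j|\geq T^{-C}$, and $j\geq2$ by \eqref{h01}. At that point $|p|^{2j}\leq\eps^{1/6}$. Hence
\begin{equation}\label{psmall}
|g_zg_w|\leq\eps^{1/(12J)}\qquad\text{on }B(4\delta).
\end{equation}

\emph{Step 4: the root is nearly constant on a characteristic.} Consider the torus $|z-\tau|=|w-\ov\tau|=4\delta$. On it $|g_z|$ and $|g_w|$ are at most $r^{-2}$. By \eqref{psmall}, one of them is at most $\eps^{1/(24J)}$ on at least half of the torus. Suppose that this is $g_z$; the other case is symmetric. The function $\log(r^2|g_z|)$ is bounded above by its Poisson integral over the torus. At points of $B(2\delta)$, the Poisson kernel for the normalized measure is at least $1/9$. Therefore
\[
|g_z|\leq r^{-2}\eps^{1/(432J)}\qquad\text{on }B(2\delta).
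\]
It follows that $|g(z,\ov\tau)-\rho|\leq\eps^{1/(500J)}$ for $|z-\tau|\leq\delta$. For these $z$, \eqref{h01} gives
\[
|Z(\rho;z,\ov\tau)|\leq e^{-T}+T^C\eps^{1/(500J)}\leq\exp\big(-T^{0.78}\big).
\]
By Lemma \ref{quant}, on the other hand, the maximum of the left side is at least $\delta^{3K}\geq\exp(-4T^{7/9}\log^2T)$. Since $7/9<0.78$, this is a contradiction.
\end{proof}

It remains to measure the set of $\tau$ to which Theorem \ref{key} does not apply.

\begin{lemma}\label{cover}
Let $R(z,w)$ be a non-zero polynomial of degree at most $M$, where $M\geq1$, and let $0<r\leq1$. The set of $\tau\in\Omega$ for which $R$ has a zero in $B_\tau(r)$ can be covered by $O(M^4/r)$ discs of radius $r$.
\end{lemma}
\begin{proof}
Regard $R$ as a polynomial in $x$ and $y$. Suppose that at a real point $\tau=x+iy$ we have $R\neq0$, and that every partial derivative $S$ of $R$, including $R$ itself, satisfies
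\begin{equation}\label{chain}
|\partial_xS|\leq\frac{|S|}{8r}\qquad\text{and}\qquad|\partial_yS|\leq\frac{|S|}{8r}.
\end{equation}
On $B_\tau(2r)$, each of $x$ and $y$ changes by at most $2r$. By Taylor's formula, $R$ changes by at most $(e^{1/2}-1)|R|<|R|$, and so it has no zero there.

Fix $S$ and a horizontal line. Either $S$ vanishes identically on the line, and then the first inequality in \eqref{chain} holds there, or this inequality can fail only within $8Mr$ of one of the at most $M$ complex roots in $x$. So it fails on a set of length at most $16M^2r$. The second inequality is treated in the same way on vertical lines. There are $O(M^2)$ choices of $S$. Thus the set of $\tau$ within distance $1$ of $\Omega$ for which $R$ has a zero in $B_\tau(2r)$ has area $O(M^4r)$.

Now take a maximal $r$-separated subset of the set in the lemma. The open discs of radius $r/2$ about its points are disjoint and lie in the set just measured. So there are $O(M^4/r)$ points.
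\end{proof}

We also record two symmetries. By \eqref{conj}, the zeros for $\chi$ with $\gamma<0$ are the conjugates of the zeros for $\ov\chi$ with $\gamma>0$. By \eqref{fe} and \eqref{conj}, if $\rho$ is a non-trivial zero then so is $1-\ov\rho$, and $|\Lambda'|$ takes the same value at both. If $\Re\rho<\frac12$ and $|\gamma|\geq1$, Stirling's formula then gives $|Z'(\rho,\tau,\chi)|\gg|Z'(1-\ov\rho,\tau,\chi)|$. So Theorem \ref{key}, applied to $\chi$ and $\ov\chi$, controls all the zeros with $\big||\gamma|-T\big|\leq1$.

\begin{proof}[Proof of Theorem \textup{\ref{main}}]
There are countably many characters. For each of them, $\mathcal G$ has dimension at most $1$, and countably many discs $\Omega$ cover its complement. So it suffices to treat one character and one disc.

For each large integer $T$, put $r_T=\exp(-\log^2T)$. Let $W_T$ be the set of $\tau\in\Omega$ for which the polynomial $R_T$ belonging to $\chi$ or to $\ov\chi$ has a zero in $B_\tau(r_T)$. By Lemma \ref{cover}, $W_T$ is covered by $O(T^8/r_T)$ discs of radius $r_T$. For every $\kappa>0$,
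\[
\sum_T\frac{T^8}{r_T}\,r_T^{1+\kappa}<\infty.
\]
Hence the set of $\tau$ lying in infinitely many $W_T$ has dimension at most $1$. We put this set into $\mathcal E$, together with $\mathcal G$ and the set of Lemma \ref{simple}.

For every other $\tau\in\Omega$, all the non-trivial zeros are simple and non-integral. By Theorem \ref{key}, all but finitely many of them satisfy $|Z'(\rho,\tau,\chi)|\gg\exp(-|\gamma|^{0.79})$. If $\rho^*$ is another zero and $|\rho-\rho^*|\leq1$, then Taylor's formula and Lemma \ref{growth}(i) give $|Z'(\rho,\tau,\chi)|\leq|\gamma|^C|\rho-\rho^*|$ for large $|\gamma|$. Both inequalities in \eqref{mainb} follow, the finitely many remaining zeros being absorbed in the constant.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{arith}}]
Here $q=1$. There are $\asymp D^{3/2}$ forms with $|b|\leq a\leq c$ and $0<4ac-b^2\leq D$. Up to an exponential factor, the zeta function of such a form is $Z(s,\tau,\chi)$ with
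\[
\tau=\frac{b+i\sqrt{4ac-b^2}}{2a}.
\]
If $\Im\tau>Y$, then $a\leq\sqrt D/(2Y)$ and $c\leq D/(3a)$. There are $O(D^{3/2}/Y)$ such forms, so we may confine $\tau$ to a fixed compact set. We have $a\ll\sqrt D$, $b=2a\Re\tau$ and $c=a|\tau|^2$. Hence the number of forms with $\tau$ in a given disc of radius $r\geq D^{-1/2}$ is
\begin{equation}\label{count}
O(D^{3/2}r^2).
\end{equation}
A compact set of area zero can be covered by finitely many discs of arbitrarily small total area. By \eqref{count}, it accounts for $o(D^{3/2})$ forms. In the same way, a small open neighborhood of $\mathcal G$ accounts for an arbitrarily small proportion. The rest of the compact set is covered by finitely many discs $\Omega$, and we fix one of them.

Let $T_0$ be a large integer. For each integer $T$ with $T_0\leq T\leq D^{1/20}$, apply Theorem \ref{key} and Lemma \ref{cover} with $r=T^{-10}\geq D^{-1/2}$. By \eqref{count}, the number of forms with $\tau\in\Omega$ and a multiple zero in the range $T_0\leq|\gamma|\leq D^{1/20}$ is
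\[
\ll D^{3/2}\sum_{T\geq T_0}T^{8}\cdot T^{-10}\ll\frac{D^{3/2}}{T_0}.
\]
The set of $\tau\in\Omega$ with a multiple zero in the range $|\gamma|\leq T_0$ is compact. It has area zero by Lemma \ref{simple}, and so accounts for $o(D^{3/2})$ forms. Letting $D\to\infty$ and then $T_0\to\infty$ completes the proof.
\end{proof}

\section{The Ramanujan--Hardy--Littlewood formula without brackets}
\begin{proof}[Proof of Theorem \textup{\ref{ident}}]
Since $\tau\notin\mathcal G$, the estimates of Section 2 apply. By Jensen's formula, \eqref{right} and Lemma \ref{growth}(i), there are $O(\log T)$ zeros with $\big||\gamma|-T\big|\leq1$. By Theorem \ref{main} and Stirling's formula, the term of $\mathcal F(\alpha,\chi)$ belonging to $\rho$ is
\[
\ll_{\alpha,\tau}(1+|\gamma|)^C\exp\Big(-\frac\pi2|\gamma|+|\gamma|^{4/5}\Big).
\]
So the series over $\rho$ converges absolutely. The series over $n$ converges absolutely by \eqref{right}.

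Now consider
\[
\Phi(s,\alpha,\chi)=\frac{\pi\alpha^{s-\frac12}}{\sin(\pi s)\Lambda(s,\tau,\chi)}=\frac{G(\chi)}{\sqrt\alpha}\,\frac{\Gamma(1-s)}{Z(s,\tau,\chi)}\Big(\frac{\pi\alpha}{q}\Big)^s.
\]
By \eqref{fe},
\begin{equation}\label{phis}
\Phi(s,\alpha,\chi)=\Phi(1-s,\beta,\ov\chi).
\end{equation}
Let $N\geq A$ be an integer. We integrate $\Phi$ around a rectangle whose vertical sides lie on $\sigma=\frac12\pm N$.

In each unit interval of large height $T$, there is a value of $t$ at distance $\gg1/\log T$ from all the ordinates. For this $t$, Landau's lemma \cite[Section 3.9, Lemma $\alpha$]{titch}, with \eqref{right} and Lemma \ref{growth}(i), gives $Z'/Z\ll\log^2T$ for $1-A\leq\sigma\leq A$. Integrating from $\sigma=A$, we get $|Z|\geq\exp(-C\log^2T)$ on this segment. Outside the segment, we use \eqref{right} and \eqref{phis}. Negative heights are treated in the same way. Because of the exponential decay of the Gamma factor, the integrals over the horizontal sides tend to zero along these heights.

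On the line $\sigma=\frac12+N$ we have $|\Gamma(1-s)|\leq2|\Gamma(\frac12-it)|/(N-1)!$. By \eqref{right}, the integral over this line is $O(C_\alpha^N/(N-1)!)$ for some constant $C_\alpha$, and so tends to zero as $N\to\infty$. By \eqref{phis}, the same is true on $\sigma=\frac12-N$. Hence the residues of $\Phi$ add up to zero.

Let $U(\alpha,\chi)$ be the sum of the residues at the positive integers, and $W(\alpha,\chi)$ the sum of those at the non-trivial zeros. Then $\mathcal F=U+\frac12W$. By \eqref{phis}, the residues at the non-positive integers add up to $-U(\beta,\ov\chi)$, and $W(\beta,\ov\chi)=-W(\alpha,\chi)$. Therefore
\[
\mathcal F(\alpha,\chi)-\mathcal F(\beta,\ov\chi)=U(\alpha,\chi)-U(\beta,\ov\chi)+W(\alpha,\chi)=0.\qedhere
\]
\end{proof}

\section{Open problems}
We end with three questions.

1. The exponent $4/5$ in \eqref{mainb} comes from the length of the average in Lemma \ref{quant}, and we have not tried to optimize it. Is it true that $|Z'(\rho,\tau,\chi)|\gg(1+|\gamma|)^{-C}$ for almost all $\tau$?

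2. Our argument uses both real parameters of $\tau$, and so does not apply on a prescribed curve. Does \eqref{mainb} hold for even $\chi$ and almost all $\tau=i\alpha$? This is the case of the function $F(\nu,\alpha,\chi)$ of Theorem \ref{guin} itself.

3. Do the conclusions of Theorem \ref{main} hold for $q=1$ and some integral form? For $\tau=i$ we have $Z=4\zeta(s)L(s,\chi_{-4})$. A positive answer at this one point would show that the zeros of $\zeta(s)$ are simple and that the series over $\rho$ in \eqref{mr} converges absolutely.

\begin{thebibliography}{99}
\bibitem{af} L.~Alp\"oge and R.~Furman, \emph{More than two thirds of the zeta zeros are simple and on the critical line}, arXiv:2608.13637.
\bibitem{bst} L.~B\'etermin, L.~\v{S}amaj and I.~Trav\v{e}nec, \emph{Interplay between critical and off-critical zeros of two-dimensional Epstein zeta functions}, arXiv:2110.09368.
\bibitem{cg} A.~Chirre and S.M.~Gonek, \emph{Remarks on a formula of Ramanujan}, arXiv:2309.00567.
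\bibitem{dixit} A.~Dixit, \emph{Character analogues of Ramanujan-type integrals involving the Riemann $\Xi$-function}, Pacific J. Math. \textbf{255} (2012), 317--348.
\bibitem{dgv} A.~Dixit, S.~Gupta and A.~Vatwani, \emph{A modular relation involving non-trivial zeros of the Dedekind zeta function, and the Generalized Riemann Hypothesis}, arXiv:2206.09134.
\bibitem{drz} A.~Dixit, A.~Roy and A.~Zaharescu, \emph{Ramanujan--Hardy--Littlewood--Riesz phenomena for Hecke forms}, J. Math. Anal. Appl. \textbf{426} (2015), 594--611.
\bibitem{df} H.~Donnelly and C.~Fefferman, \emph{Nodal sets of eigenfunctions on Riemannian manifolds}, Invent. Math. \textbf{93} (1988), 161--183.
\bibitem{gm} M.~Garg and B.~Maji, \emph{Equivalent criteria for the Riemann hypothesis for a general class of $L$-functions}, arXiv:2409.17708.
\bibitem{gv} S.~Gupta and A.~Vatwani, \emph{Riesz type criteria for $L$-functions in the Selberg class}, arXiv:2211.02954.
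\bibitem{hl} G.H.~Hardy and J.E.~Littlewood, \emph{Contributions to the theory of the Riemann zeta-function and the theory of the distribution of primes}, Acta Math. \textbf{41} (1916), 119--196.
\bibitem{mcp} R.C.~McPhedran, \emph{Zeros of lattice sums: 1. Zeros off the critical line}, arXiv:1601.01724.
\bibitem{rohr} D.E.~Rohrlich, \emph{On $L$-functions of elliptic curves and cyclotomic towers}, Invent. Math. \textbf{75} (1984), 409--423.
\bibitem{sc} A.~Selberg and S.~Chowla, \emph{On Epstein's zeta-function}, J. Reine Angew. Math. \textbf{227} (1967), 86--110.
\bibitem{stark} H.M.~Stark, \emph{On the zeros of Epstein's zeta function}, Mathematika \textbf{14} (1967), 47--55.
\bibitem{titch} E.C.~Titchmarsh, \emph{The Theory of the Riemann Zeta-Function}, 2nd ed., revised by D.R.~Heath-Brown, Clarendon Press, Oxford, 1986.
\end{thebibliography}
\end{document}
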